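\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Con}[Thm]{Convention}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Boundary complexes of affine varieties:\\ homotopy types and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
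\maketitle

\begin{abstract}
\noindent
The boundary complex of a smooth affine complex variety of dimension $n$ has the rational homology of a wedge of $(n-1)$-spheres. We study its integral homotopy type for $n \ge 3$. Up to wedging with $(n-1)$-spheres, we classify the homotopy types with finite fundamental group which occur. They are exactly those of the finite connected complexes of dimension at most $n-1$ whose homotopy groups are finite in degrees up to $n-2$. We then show that in every dimension, the fundamental group can be infinite.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14F45 (14F35, 14M25, 20E18, 55P91).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the boundary complex $\Delta(U)$ of a smooth affine complex variety $U$ of dimension $n$. This is the dual complex of the divisor at infinity in a simple normal crossing compactification. Its homotopy type depends only on $U$ \cite{Da,Pa}, and its reduced rational cohomology is the weight zero part of the cohomology of $U$ with compact support. As $U$ is affine, one gets
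\[
\widetilde{H}_k(\Delta(U),\BQ) = 0 \quad \text{for} \quad k \le n-2
\]
(see \cite[Thm.~3.1]{H} and \cite{Pa}, and \cite{HSWW} for a recent extension). For $n \ge 3$, the same vanishing holds for all finite connected coverings of $\Delta(U)$. The problem we address is to find out which homotopy types actually occur.

\medskip
If $U$ is not required to be affine, every finite complex occurs; see \cite{Ko} for precise results of this kind. In the affine case, the known restriction comes from Hodge theory, and says nothing about torsion. The difference matters. For finite quotients of the curve complex, it is the passage from rational to integral vanishing that broke down in an attempted proof of the congruence subgroup property \cite{Pu}. Quotients of tori show that some torsion does occur: the boundary complex of $\mathbb{G}_m^4$ modulo $(x,y_1,y_2,y_3) \mapsto (-x,y_1^{-1},y_2^{-1},y_3^{-1})$ is the suspension of $\BR\BP^2$. We are not aware of a general realization theorem for affine varieties in the literature.

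\medskip
Our main result (Theorem~\ref{main}) says that for finite fundamental groups, and up to top-dimensional spheres, Hodge theory gives the only obstruction. Let $n \ge 3$, and let $K$ be a finite connected complex of dimension at most $n-1$ with $\pi_1(K)$ finite. Then there is a smooth affine $n$-fold $U$ with
\[
\Delta(U) \simeq K \vee S^{n-1} \vee \ldots \vee S^{n-1}
\]
if and only if $\pi_k(K)$ is finite for $k \le n-2$. Thus, all finite homotopy groups, all actions of $\pi_1$ on them, and all Postnikov invariants occur in this range. Our second result (Theorem~\ref{inf}) is that for every $n \ge 3$, there is a smooth affine $n$-fold for which $\pi_1(\Delta(U))$ is infinite. We do not determine the number of spheres that is needed, nor which infinite groups occur.

\medskip
The proof of the classification has two steps. We first show that a space with finite homotopy groups is approximated, to any given degree, by the classifying space of a family of subgroups of a \emph{finite} group (Section~\ref{models}). This is a finite counterpart of the theorems of Kan--Thurston \cite{KT} and Leary--Nucinkis \cite{LN}. It starts from Ellis' finite simplicial groups \cite{El}, and uses products of cones of the kind studied by Porter \cite{Po}. We then realize these classifying spaces at infinity, by applying the construction of Godeaux and Serre \cite{S} to a suitable toric variety (Section~\ref{real}).

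\medskip
The examples with infinite fundamental group (Section~\ref{infinite}) are coverings of the moduli space of pointed rational curves, and are found with the Golod--Shafarevich inequality. For surfaces, the idea of looking for infinite quotients of a fundamental group in which the components of a divisor have finite image is due to Bogomolov and Katzarkov \cite{BK}. Related quotients of mapping class groups are constructed in \cite{BHMS}, assuming that hyperbolic groups are residually finite. The Golod--Shafarevich inequality was recently applied to fundamental groups of arithmetic surfaces in \cite{Ch,KP}.

\medskip
Sections~\ref{pi}, \ref{models} and \ref{real} rely only on Section~\ref{not}, and are combined in Section~\ref{class}. Section~\ref{infinite} can be read directly after Section~\ref{pi}.

\section{Notations and conventions}
\label{not}

Varieties are irreducible and defined over $\mathbb{C}$. A \emph{good compactification} of a smooth variety $U$ is a smooth projective variety $X \supset U$ such that $B := X - U$ is a simple normal crossing divisor. Its \emph{strata} are the connected components of the intersections of components of $B$. The dual complex $\Delta(X,B)$ has one $k$-simplex for each stratum of codimension $k+1$ in $X$. We write $\Delta(U)$ for its homotopy type.

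\begin{Con}
The $k$-skeleton of a complex $Y$ is denoted by $Y^{(k)}$. A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$, for all base points. The identity of the empty space counts as $k$-connected. Two connected spaces have the same \emph{$k$-type} if their Postnikov truncations in degrees $\le k$ are equivalent. This is the case if there is a $(k+1)$-connected map between them.
\end{Con}

Let $\Gamma$ be a finite group. A \emph{family} is a non-empty set $\CF$ of subgroups of $\Gamma$, stable under conjugation and passage to subgroups. A \emph{model} of $E\CF$ is a $\Gamma$-CW complex whose $H$-fixed set is contractible for $H \in \CF$, and empty for $H \notin \CF$. Every $\Gamma$-CW complex with stabilizers in $\CF$ maps to $E\CF$, uniquely up to equivariant homotopy \cite[I.6]{tD}. Put
\[
B\CF := E\CF/\Gamma \; .
\]
For a $\Gamma$-set $T$, let $ET$ be the realization of the simplicial set $[k] \mapsto T^{k+1}$. Then $(ET)^H$ is contractible if $T^H \ne \emptyset$, and empty otherwise. In particular, we get the usual spaces $EG$ and $BG = EG/G$ of a finite group $G$. Taking $T = \coprod_{H \in \CF} \Gamma/H$, we get a model of $E\CF$ which is functorial for inclusions of families.

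We shall use two standard facts.
\begin{itemize}
\item[(A)] A map of $\Gamma$-CW complexes which is $k$-connected on the fixed sets of all subgroups is $k$-connected on orbit spaces. Indeed, up to equivariant homotopy, its target arises from its source by attaching equivariant cells of dimension $>k$ \cite[II.2]{tD}.
\item[(B)] Homotopy colimits over a finite poset commute with fixed sets and with orbit spaces, and preserve $k$-connected maps. In particular, if each $Y_c^H$ is contractible or empty, then $(\hocolim_c Y_c)^H$ is equivalent to the nerve of the poset $\{ c \mid Y_c^H \ne \emptyset \}$.
\end{itemize}

\section{Coverings of the boundary complex}
\label{pi}

The contents of this section are standard. Let $U$ be smooth and affine of dimension $n \ge 3$, with a good compactification $X$ and boundary $B = \bigcup_i B_i$. Choose small compatible tubular neighbourhoods $T_i$ of the $B_i$, and put $T_i^\circ := T_i \cap U$. Thus $T_i^\circ$ is a punctured disc bundle over $B_i - \bigcup_{j \ne i} B_j$, and the connected components of the intersections of the $T_i^\circ$ correspond to the strata.

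\begin{Def}
The \emph{local subgroups} of $\pi_1(U)$ are the conjugates of the images of the $\pi_1(T_i^\circ)$.
\end{Def}

\begin{Prop} \label{cover}
(a)~The group $\pi_1(\Delta(U))$ is the quotient of $\pi_1(U)$ by the subgroup generated by the local subgroups. \\
(b)~Every finite connected covering of $\Delta(X,B)$ is the boundary complex of a finite \'etale covering of $U$.
\end{Prop}

\begin{proof}
The union $T^\circ$ of the $T_i^\circ$ is a collar neighbourhood of infinity in $U$. By the Morse theory of Andreotti and Frankel, $U$ is obtained from $T^\circ$ by attaching cells of dimension at least $n$. Hence $\pi_1(T^\circ) = \pi_1(U)$.

A covering of $T^\circ$ which is trivial over every $T_i^\circ$ is given by a set for each $i$, and by a bijection for each component of each $T_i^\circ \cap T_j^\circ$, subject to the cocycle condition on triple intersections. This is the same thing as a covering of $\Delta(X,B)$, which proves (a).

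In (b), the corresponding covering of $U$ is algebraic, and trivial over each $T_i^\circ$. It therefore extends to an \'etale covering of $X$, trivial over each $B_i$. The dual complex of its boundary is the given covering.
\end{proof}

\begin{Cor} \label{nec}
Every finite connected covering $\Delta'$ of $\Delta(U)$ satisfies $\widetilde{H}_k(\Delta',\BQ) = 0$ for $k \le n-2$. If $\pi_1(\Delta(U))$ is finite, then so are the $\pi_k(\Delta(U))$ for $k \le n-2$.
\end{Cor}

\begin{proof}
We have $\Delta' = \Delta(U')$ for a smooth affine $n$-fold $U'$. Then $\widetilde{H}^k(\Delta',\BQ)$ equals $W_0H^{k+1}_c(U',\BQ)$, which is zero for $k+1<n$. For the second claim, apply Serre's Hurewicz theorem modulo finite groups to the universal covering.
\end{proof}

\section{Finite models}
\label{models}

This section is purely topological. We establish the following result.

\begin{Thm}[Finite models] \label{KT}
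Let $k \ge 1$, and let $K$ be a connected CW complex such that $\pi_i(K)$ is finite for $i \le k$. Then there are a finite group $\Gamma$ and a family $\CF$ of subgroups of $\Gamma$, such that $B\CF$ and $K$ have the same $k$-type.
\end{Thm}

We shall glue $B\CF$ from classifying spaces of finite groups. The next lemma serves to keep the pieces apart, without changing their $k$-types.

\begin{Lemma} \label{vote}
Let $G$ be a finite group, and $k \ge 1$. There are a finite group $N$ and two families $\CG^0$, $\CG^1$ of subgroups of $G \times N$ with the following properties. \\
(a)~$\CG^0 \cap \CG^1$ is the family of all subgroups of $N$. \\
(b)~For $\varepsilon = 0,1$ and every subgroup $R$ of $G$, the fixed set $(E\CG^\varepsilon/N)^R$ is $k$-connected.
\end{Lemma}

\begin{proof}
Put $s := k+2$ and $N := G^{2s-1}$. For $1 \le j \le 2s-1$, let $T_j^\varepsilon$ be the set $G$, with $(g,g_1,\ldots,g_{2s-1}) \in G \times N$ acting by
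\[
x \longmapsto g_j \, x \, g^{-\varepsilon} \; .
\]
Let $\CG^\varepsilon$ consist of the subgroups of $N$, and of the subgroups having a fixed point in $T_j^\varepsilon$ for at least $s$ values of $j$. This is a family.

Suppose that $H$ belongs to both families, and is not contained in $N$. Two subsets of cardinality at least $s$ of $\{1,\ldots,2s-1\}$ meet. So for some $j$, the group $H$ has fixed points in both $T_j^0$ and $T_j^1$. The first condition forces $g_j = 1$ on $H$, and the second then forces $g=1$. This contradiction proves (a).

Write $C$ for the unreduced cone, with $C\emptyset$ a point. For CW complexes $Y_1,\ldots,Y_{2s-1}$, define
\[
Z(Y_1,\ldots,Y_{2s-1}) \subset \prod_j CY_j
\]
as the set of points of which at least $s$ coordinates lie in the bases $Y_j \subset CY_j$. This construction commutes with fixed sets. Suppose that each $Y_j$ is empty or contractible. If fewer than $s$ of them are non-empty, then $Z$ is empty. Otherwise, $Z$ deformation retracts onto the product of the non-empty $Y_j$, since each of these is a deformation retract of its cone. It follows that the join
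\[
Z(ET_1^\varepsilon,\ldots,ET_{2s-1}^\varepsilon) * EG \; ,
\]
with $N$ acting trivially on $EG$, is a model of $E\CG^\varepsilon$.

The quotient of this model by $N$ is $Z(Y,\ldots,Y) * EG$, where $Y$ is the quotient of $ET_j^\varepsilon$ by the $j$-th factor of $N$. It is contractible, which proves (b) for $R=1$. For $R \ne 1$, its $R$-fixed set is $Z(Y^R,\ldots,Y^R)$. The complex $Y$ has a single vertex, so $Y^R \ne \emptyset$. We may replace $CY^R$ by the reduced cone $C'$, which is homotopy equivalent to it relative to $Y^R$. All cells of $C'$ outside $Y^R$ have positive dimension. A cell of $(C')^{2s-1}$ outside $Z$ has at least $s$ such factors, hence has dimension at least $s$. Therefore $Z$ contains the $(s-1)$-skeleton of the contractible complex $(C')^{2s-1}$, and is $(s-2)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KT}]
By the theorem of Ellis \cite{El}, a connected CW complex with finitely many non-trivial homotopy groups, all finite, is equivalent to the classifying space $|BG_\bullet|$ of a simplicial group with all $G_q$ finite. Choose such a $G_\bullet$ for the Postnikov truncation of $K$ in degrees $\le k$.

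Put $r := k+1$, and let $\CP$ be the poset of non-empty subsets of $\{0,\ldots,r\}$. The face maps make $\sigma \mapsto G_\sigma := G_{|\sigma|-1}$ a contravariant functor on $\CP$. The homotopy colimit of the $BG_\sigma$ is the $r$-th stage of the skeletal filtration of $|BG_\bullet|$ \cite[Lemma~1.2.4.17]{Lu}. Hence
\[
\hocolim_{\sigma \in \CP} BG_\sigma \longrightarrow |BG_\bullet|
\]
is $r$-connected, and its source has the $k$-type of $K$. Put $G := G_r$. Face maps are surjective, so $G_\sigma = G/H_\sigma$ for normal subgroups $H_\sigma$, with $H_\tau \subset H_\sigma$ whenever $\sigma \subset \tau$.

For each unordered pair $e = \{\sigma,\tau\}$ of incomparable elements of $\CP$, take a copy $N_e$ of the group of Lemma~\ref{vote}. Define
\[
\Gamma := G \times \prod_e N_e \; ,
\]
and let $\rho: \Gamma \to G$ be the first projection. Let $\CG_{\sigma,e}$ and $\CG_{\tau,e}$ be the families of subgroups of $\Gamma$ whose images in $G \times N_e$ lie in $\CG^0$ and $\CG^1$, in either order. Define
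\[
\CF_\sigma := \{ H \mid \rho(H) \subset H_\sigma \} \cap \bigcap_{e \ni \sigma} \CG_{\sigma,e}
\quad , \quad
\CF := \bigcup_{\sigma \in \CP} \CF_\sigma \; .
\]

For a non-empty subset $c$ of $\CP$, put $\CF_c := \bigcap_{\sigma \in c} \CF_\sigma$. Put $G_c := G_{\max c}$ if $c$ is a chain, and $G_c := G$ otherwise. We claim that the groups in $\CF_c$ map trivially to $G_c$, and that the resulting map
\[
B\CF_c \longrightarrow BG_c
\]
is $(k+1)$-connected. If $c$ is not a chain, then by Lemma~\ref{vote}~(a), $\CF_c$ is the family of all subgroups of $\ker \rho$. So $EG$ is a model of $E\CF_c$, and the claim holds. If $c$ is a chain, then each pair $e$ contains at most one element of $c$. Hence $E\CF_c$ has a model of the form
\[
EG_c \times \prod_{e \cap c \ne \emptyset} E\CG^{\varepsilon(e)} \; ,
\]
where $\Gamma$ acts on the factor of index $e$ through $G \times N_e$. Its quotient by $\ker \rho$ is the $G$-complex $EG_c \times \prod (E\CG^{\varepsilon(e)}/N_e)$. By Lemma~\ref{vote}~(b), the projection to $EG_c$ is $(k+1)$-connected on all fixed sets. Our claim follows from (A).

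Now use as model of $E\CF_c$ the product of the functorial model with $EG_c$. The maps $E\CF_c \to EG_c$ are then natural in $c$. By (B), the $H$-fixed set of $\hocolim_c E\CF_c$ is equivalent to the nerve of the poset of non-empty subsets of $\{ \sigma \mid H \in \CF_\sigma \}$. So this homotopy colimit is a model of $E\CF$, and we obtain a $(k+1)$-connected map
\[
B\CF \simeq \hocolim_c B\CF_c \longrightarrow \hocolim_c BG_c \; .
\]

It remains to identify the target. Consider the maps of $G$-complexes
\[
\hocolim_c EG_c \longleftarrow \hocolim_{c \text{ a chain}} EG_c \xrightarrow{\ \max\ } \hocolim_{\sigma \in \CP} EG_\sigma \; .
\]
All three spaces are contractible, as the nerves of the three posets are. Let $R \ne 1$ be a subgroup of $G$, and put $\CP_R := \{ \sigma \mid R \subset H_\sigma \}$. Then $(EG_c)^R$ is non-empty exactly when $c$ is a chain in $\CP_R$. By (B), the two maps induce on $R$-fixed sets the identity of the barycentric subdivision of the nerve of $\CP_R$, and the canonical equivalence from this subdivision to the nerve. By (A), they induce equivalences on orbit spaces. Thus $\hocolim_c BG_c \simeq \hocolim_\sigma BG_\sigma$.
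\end{proof}

\section{Realization at infinity}
\label{real}

Fix a finite group $\Gamma$, a family $\CF$ of subgroups, and an integer $k \ge 1$.

\begin{Thm}[Realization] \label{toric}
For all sufficiently large $m$, there is a smooth affine variety $W$ of dimension $m$, with a good compactification whose dual complex has dimension $m-1$ and the $k$-type of $B\CF$.
\end{Thm}

If $\Gamma \in \CF$, then $B\CF$ is a point, and $\BA^m \subset (\BP^1)^m$ will do. So assume that $\Gamma \notin \CF$.

Let $\CS$ be the set of all cosets $gR \subset \Gamma$ of subgroups $R \notin \CF$. The group $\Gamma$ acts on $\CS$ by left translation. We have $\Gamma \in \CS$, and each $S \in \CS$ has at least two elements. Fix
\[
m \ge |\Gamma| \, (k+1+|\CS|) + 2 \; .
\]
The images of the basis vectors in $\BR^S/\BR(1,\ldots,1)$ span a simplex with the origin in its interior. Let $Q_S$ be the convex hull of $m+1$ copies of this simplex, placed in the summands of $(\BR^S/\BR)^{m+1}$. Its dimension is at least $m+1$, and its proper faces are simplices. Put
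\[
\Lambda := \bigoplus_{S \in \CS} (\BZ^S/\BZ)^{m+1}
\quad , \quad
Q := \prod_{S \in \CS} Q_S \subset \Lambda_\BR \; .
\]
Through the bijections $\gamma: S \to \gamma S$, the group $\Gamma$ acts linearly on $\Lambda$ and preserves the polytope $Q$. Let $Y$ be the union of the faces of $Q$ of dimension at most $m-2$.

\begin{Lemma} \label{poly}
The space $Y/\Gamma$ has the $k$-type of $B\CF$.
\end{Lemma}

\begin{proof}
Since $\dim Q_S > m$, the space $Y$ is the $(m-2)$-skeleton of $E := \prod_S \partial Q_S$. Let $H$ be a subgroup of $\Gamma$, and write $H_S$ for the stabilizer of $S$ in $H$. Then
\[
E^H \cong \prod_{S \in H \backslash \CS} (\partial Q_S)^{H_S} \; ,
\]
and $(\partial Q_S)^{H_S}$ is a sphere of dimension $(m+1)(|H_S \backslash S|-1)-1$.

If $H \notin \CF$, then the factor for $S=H$ is empty, so $Y^H = \emptyset$. Let $H \in \CF$. If $H_S$ were transitive on $S = gR$, then $H$ would contain $gRg^{-1}$, which is impossible. Hence $E^H$ is a product of spheres of dimension at least $m$.

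The cells of $E^H$ are the fixed sets $F^H$ of the $H$-stable cells $F = \prod_S F_S$ of $E$. The disjoint union $\Omega$ of the vertex sets of the simplices $F_S$ is an $H$-set, and
\[
\dim F = |\Omega| - |\CS| \quad , \quad \dim F^H = |H \backslash \Omega| - |H \backslash \CS| \; .
\]
Thus $\dim F \le |\Gamma| \, (\dim F^H + |\CS|)$. By our choice of $m$, the subcomplex $Y^H$ contains the $(k+1)$-skeleton of $E^H$, and is therefore $k$-connected.

After barycentric subdivision, $Y$ is a $\Gamma$-CW complex. We have shown that it admits a map to $E\CF$ which is $(k+1)$-connected on all fixed sets. Now apply (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{toric}]
Let $\Sigma$ be the fan of cones over the proper faces of $Q$. It defines a projective toric variety $X_\Sigma$ with an action of $\Gamma$, of dimension $d := \operatorname{rank} \Lambda$. Write $O_\sigma$ for the orbit belonging to $\sigma \in \Sigma$.

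Let $\gamma \ne 1$. It acts non-trivially on each of the $m+1$ copies of $\BR^\Gamma/\BR$, so $\dim \Lambda_\BR^\gamma < d-m$. If $\gamma$ preserves $\sigma$, then it acts on the torus $O_\sigma$ by a group automorphism, with fixed locus of dimension
\[
\dim \, (\Lambda_\BR/\langle \sigma \rangle)^\gamma \le \dim \Lambda_\BR^\gamma \; .
\]
Hence $\Gamma$ acts freely outside a closed subset of $X_\Sigma$ of dimension $<d-m$.

Embed $X_\Sigma/\Gamma$ in a projective space. Let $\overline{V} \subset X_\Sigma$ be the inverse image of a general linear subspace of codimension $d-m$. It is $\Gamma$-stable, and $\Gamma$ acts freely on it. The map from $X_\Sigma$ to projective space is finite. So by the theorems of Bertini \cite[Thm.~6.3]{J}, the scheme $\overline{V} \cap O_\sigma$ is smooth, and it is
\begin{itemize}
\item irreducible of dimension $m - \dim \sigma$ if $\dim \sigma < m$,
\item finite and non-empty if $\dim \sigma = m$,
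\item empty if $\dim \sigma > m$.
\end{itemize}
In particular, the intersection $V$ of $\overline{V}$ with the open torus is a smooth affine variety of dimension $m$. So is $W := V/\Gamma$.

Choose a $\Gamma$-invariant smooth projective subdivision of $\Sigma$ \cite{CHS}, and let $\Sigma'$ be its barycentric subdivision. Then $\Sigma'$ is smooth and projective, and two distinct rays of one of its cones are never $\Gamma$-equivalent. Let $V' \subset X_{\Sigma'}$ be the inverse image of $\overline{V}$. Take $\tau \in \Sigma'$, and let $\sigma$ be the smallest cone of $\Sigma$ containing it. The map $O_\tau \to O_\sigma$ is a surjection of tori with connected kernel. Hence $V' \cap O_\tau$ is smooth of the expected dimension, and its connected components correspond to those of $\overline{V} \cap O_\sigma$.

It follows that $V'$ is a good compactification of $V$. Up to the subdivision given by $\Sigma'$, its dual complex is obtained from $Y$ as follows: for each cone $\sigma \in \Sigma$ of dimension $m$ and each point of $\overline{V} \cap O_\sigma$, attach one copy of the corresponding $(m-1)$-dimensional face of $Q$. These cells are permuted freely by $\Gamma$, because the points are.

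The action of $\Gamma$ on $V'$ is free, and distinct translates of a boundary component are disjoint. Therefore $V'/\Gamma$ is a good compactification of $W$, whose dual complex is the quotient by $\Gamma$ of that of $V'$. This quotient arises from $Y/\Gamma$ by attaching cells of dimension $m-1 \ge k+2$. We conclude by Lemma~\ref{poly}.
\end{proof}

\section{Classification}
\label{class}

For $a \ge 0$, write $aS^d$ for a wedge of $a$ spheres of dimension $d$.

\begin{Thm}[Classification] \label{main}
Let $n \ge 3$, and let $K$ be a finite connected CW complex of dimension at most $n-1$, with finite fundamental group. The following are equivalent. \\
(a)~There are a smooth affine variety $U$ of dimension $n$ and an integer $b \ge 0$ such that
\[
\Delta(U) \simeq K \vee bS^{n-1} \; .
\]
(b)~The groups $\pi_k(K)$ are finite for $k \le n-2$.
\end{Thm}

We need a classical result of Whitehead \cite{W}, whose proof we recall.

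\begin{Lemma} \label{wh}
Let $d \ge 2$. Let $K$ and $L$ be finite connected CW complexes of dimension at most $d$, with finite fundamental groups and the same $(d-1)$-type. Then $K \vee bS^d \simeq L \vee aS^d$ for some $a,b \ge 0$.
\end{Lemma}

\begin{proof}
As $\dim K \le d$, there is a map $f: K \to L$ which is bijective on $\pi_i$ for $i<d$. After wedging $K$ with finitely many $d$-spheres, we may assume that $f$ is $d$-connected. The relative chain complex of the universal coverings consists of finitely generated free $\BZ[\pi_1]$-modules in degrees $\le d+1$, and is exact in degrees $\le d$. Hence its top homology $\pi_{d+1}(L,K)$ is stably free. It becomes free after wedging $K$ with more spheres, mapped trivially to $L$.

As $\dim L \le d$, the map $f$ has a homotopy section. Together with a basis of $\pi_{d+1}(L,K)$, this section defines a map $L \vee aS^d \to K$. It is bijective on $\pi_1$ and on the homology of the universal coverings, hence is an equivalence.
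\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Wedging with $(n-1)$-spheres does not change $\pi_k$ for $k \le n-2$. So (a) implies (b) by Corollary~\ref{nec}.

Assume (b), and apply Theorems~\ref{KT} and \ref{toric} with $k = n-2$ and $m>n$. We get a smooth affine variety $W$ with a good compactification $\overline{W}$, whose dual complex has dimension $m-1$ and the $(n-2)$-type of $K$. Let $L$ be the $(n-1)$-skeleton of this complex. By Lemma~\ref{wh}, we have $L \vee aS^{n-1} \simeq K \vee bS^{n-1}$ for some $a$ and $b$.

Embed $\overline{W}$ in a projective space, and let $X$ be its intersection with $m-n$ general hypersurfaces of degree $e > a$. Then $U := X \cap W$ is a smooth affine variety of dimension $n$, and $X$ is a good compactification of it. By Bertini, $X$ meets each stratum of $\overline{W}$ of codimension $<n$ in an irreducible variety. It meets each stratum of codimension $n$ in at least $e$ points, and misses the others.

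So the dual complex of $X$ is $L$, with every $(n-1)$-simplex repeated at least $e$ times. There is at least one such simplex, and each additional copy is attached by a null-homotopic map. Hence $\Delta(U) \simeq L \vee a'S^{n-1}$ with $a' \ge a$, and
\[
\Delta(U) \simeq K \vee (b+a'-a)S^{n-1} \; . \qedhere
\]
\end{proof}

\begin{Cor}
Let $n \ge 3$. \\
(a)~Every connected space with finite homotopy groups has the $(n-2)$-type of the boundary complex of a smooth affine $n$-fold. \\
(b)~For any finite Abelian groups $A_2,\ldots,A_{n-2}$, there is a smooth affine $n$-fold $U$ such that $\Delta(U)$ is simply connected, and $H_k(\Delta(U),\BZ) \cong A_k$ for $2 \le k \le n-2$.
\end{Cor}

\begin{proof}
A space as in (a) has a CW model with finitely many cells in each dimension; take for $K$ its $(n-1)$-skeleton. For (b), take a wedge of Moore spaces.
\end{proof}

\section{The case of infinite fundamental groups}
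\label{infinite}

By Corollary~\ref{nec}, every subgroup of finite index in $\pi_1(\Delta(U))$ has finite Abelianization when $n \ge 3$. Nevertheless, the group itself need not be finite.

\begin{Thm}[Infinite fundamental groups] \label{inf}
Let $n \ge 3$, and let $p$ be a prime. There is a smooth affine variety $U$ of dimension $n$ such that $\pi_1(\Delta(U))$ surjects onto an infinite group which is residually a finite $p$-group.
\end{Thm}

We use two results from group theory. For a finitely generated group $H$, let $I_H$ be the augmentation ideal of $\BF_p[H]$, and put $H_k := \{ h \in H \mid h-1 \in I_H^k \}$.
\begin{itemize}
\item[(C)] (Jennings, Lazard; see \cite[Chap.~11 and 12]{DDMS}.) A surjection $H \to H'$ maps $H_k$ onto $H'_k$. If $|H_k/H_{k+1}| = p^{a_k}$, then
\[
\sum_{j \ge 0} \dim (I_H^j/I_H^{j+1}) \, t^j = \prod_{k \ge 1} \bigl( 1+t^k+\ldots+t^{(p-1)k} \bigr)^{a_k} \; .
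\]
\item[(D)] (Golod--Shafarevich, Vinberg; see \cite[Sect.~2]{Er}.) Let $A$ be the algebra of power series over $\BF_p$ in $d$ non-commuting variables, with maximal ideal $I$. Let $J$ be the closed two-sided ideal generated by elements $r_\alpha \in I^{k_\alpha}$, with $k_\alpha \ge 1$. If $1 - dt + \sum_\alpha t^{k_\alpha} < 0$ for some $t \in (0,1)$, then $\sum_k \dim (A/(J+I^{k+1})) \, t^k$ diverges.
\end{itemize}

Let $\CM_j$ be the moduli space of smooth rational curves with $j$ ordered marked points. It is smooth and affine, of dimension $j-3$. The maps forgetting a point show that $\pi_1(\CM_j)$ is an iterated extension of free groups of ranks $2,\ldots,j-2$. Put $\pi := \pi_1(\CM_{n+3})$. Forgetting the last point gives an exact sequence
\[
1 \longrightarrow F \longrightarrow \pi \longrightarrow \pi_1(\CM_{n+2}) \longrightarrow 1 \; ,
\]
with $F$ free of rank $n+1$. As $H_1(F,\BZ)$ is generated by loops around the marked points, $\pi$ acts trivially on it.

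The space $\overline{\CM}_{n+3}$ of stable curves is a good compactification. For each of its boundary components $D$, fix a local subgroup $\pi_D \subset \pi$. The open part of $D$ is $\CM_{a+1} \times \CM_{b+1}$, with $a+b = n+3$ and $a,b \ge 2$. Counting the loop around $D$, we see that $\pi_D$ is a quotient of an iterated extension of $n$ free groups, each of rank at most $n$. The proof rests on the gap between this bound and the rank of $F$.

Let $D_0$ be the component where the last point meets the first. Its open part maps isomorphically to $\CM_{n+2}$, so that $\pi = \pi_{D_0} \cdot F$.

\begin{Lemma} \label{growth}
Let $H$ be one of the $\pi_D$. Then $\log_p |H/H_k| \le n^{k+1}$ for all $k$, and the series $\sum_j \dim (I_H^j/I_H^{j+1}) \, t^j$ converges for $0<t<1/n$.
\end{Lemma}

\begin{proof}
If $\Phi$ is free of rank at most $n$, then $\Phi/\Phi_k$ embeds in $1 + I_\Phi/I_\Phi^k$, so $\log_p |\Phi/\Phi_k| \le n^k$. By (C), this quantity is subadditive in extensions, and does not increase under passage to quotients. This gives the first claim. The product formula in (C) then gives the second.
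\end{proof}

\begin{proof}[Proof of Theorem~\ref{inf}]
Let $A := \BF_p\langle\langle X_1,\ldots,X_{n+1} \rangle\rangle$, with maximal ideal $I$. Embed $F$ in $A^*$ by sending a basis to the $1+X_i$. The conjugation action of $\pi$ on $F$ extends to an action on $A$ by continuous algebra automorphisms. It is trivial on $I/I^2$, hence on every $I^k/I^{k+1}$. Thus $I_H^j \cdot I^k \subset I^{j+k}$ for each subgroup $H$ of $\pi$, where the dot denotes this action. Let $\pi(k)$ be the kernel of the action on $A/I^{k+1}$. It is normal of finite index in $\pi$, and contains $H_k$.

By Lemma~\ref{growth}, we can choose subsets $R_{D,k}$ of $\pi_D \cap \pi(k)$, with at most $n^{k+2}$ elements, which generate this group modulo $\pi_D \cap \pi(k+1)$. Fix $m \ge 1$. Let $J_D$ be the closed two-sided ideal generated by the elements
\[
\gamma(X_i) - X_i \in I^{k+1} \quad \text{for} \quad k \ge m \, , \; \gamma \in R_{D,k} \, , \; 1 \le i \le n+1 \; .
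\]
Write $q: A \to A/J_D$ for the projection. The $\gamma \in \pi$ with $q \circ \gamma = q$ form a subgroup, which contains the $R_{D,k}$ for $k \ge m$. For each $l$, every element of $\pi_D \cap \pi(m)$ is congruent modulo $\pi(l)$ to an element of this subgroup. As $J_D$ is closed, we get $q \circ \gamma = q$ for all $\gamma \in \pi_D \cap \pi(m)$.

Let $J$ be the closure of the sum of the $g(J_D)$, for all $g \in \pi$ and all $D$. Then $\pi$ acts on $A/J$, and all the groups
\[
g \pi_D g^{-1} \cap \pi(m) = g \, (\pi_D \cap \pi(m)) \, g^{-1}
\]
act trivially.

Let us count generators of $J$. The group $F$ acts by inner automorphisms of $A$, which preserve two-sided ideals. So it is enough to let $g$ run through $H := \pi_{D_0}$. For each $j \ge 0$, lift a basis of $I_H^j/I_H^{j+1}$ to $I_H^j$. If $r \in I^{k+1}$, then the closed span of the orbit $H \cdot r$ equals the closed span of the elements $u \cdot r \in I^{j+k+1}$, where $u$ runs through these lifts, for all $j$. Hence $J$ has generators $r_\alpha \in I^{k_\alpha}$ with
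\[
\sum_\alpha t^{k_\alpha} \le \nu \, (n+1) \cdot \sum_{j \ge 0} \dim (I_H^j/I_H^{j+1}) \, t^j \cdot \sum_{k \ge m} n^{k+2} t^{k+1} \; ,
\]
where $\nu$ is the number of components $D$.

Fix $t$ with $1/(n+1) < t < 1/n$. By Lemma~\ref{growth}, the right hand side is finite, and tends to zero as $m \to \infty$. Choose $m$ so large that it is smaller than $(n+1)t-1$. By (D), the dimension of $A/(J+I^{k+1})$ is not bounded by a polynomial in $k$.

It follows that $F$ acts on $A/J$ through an infinite group. Otherwise, the image $\overline{F}$ of $F$ in $(A/J)^*$ would have a centre of finite index, and so would have polynomial growth. This is impossible, since $A/(J+I^{k+1})$ is spanned by the words of length at most $k$ in the generators of $\overline{F}$.

Hence the image $\Pi$ of $\pi(m)$ in the automorphism group of $A/J$ is infinite. It is residually a finite $p$-group, as it acts unipotently on each of the finite algebras $A/(J+I^{k+1})$.

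Let $U$ be the finite \'etale covering of $\CM_{n+3}$ with fundamental group $\pi(m)$. It is smooth and affine, of dimension $n$. Choose a good compactification of $U$ which maps to $\overline{\CM}_{n+3}$. Each of its boundary components is sent into some $D$. So each local subgroup of $\pi_1(U)$ lies in one of the groups $g \pi_D g^{-1} \cap \pi(m)$, and maps trivially to $\Pi$. By Proposition~\ref{cover}~(a), the group $\pi_1(\Delta(U))$ surjects onto $\Pi$.
\end{proof}

\begin{Rem}
The complex $\Delta(U)$ just constructed has an infinite tower of connected Galois coverings of $p$-power degree. By Corollary~\ref{nec}, each of them has the rational homology of a wedge of $(n-1)$-spheres. None of them is simply connected, since the Galois groups of the tower give non-zero classes in $H_1(\,\cdot\,,\BF_p)$ at every level.
\end{Rem}

\end{document}
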